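# Intelligence about Mixed Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines the laws of coalition power in finite games in which agents may randomize. Its modalities allow any alternation of quantifiers, independent or shared randomness, and intelligence about the mixed strategies or the actual moves of other agents. The main result is a sound, complete, and decidable logical system for the values of these modalities. It rests on a generalization of the minimax theorem together with its converse. We also axiomatize coalition logic with probability thresholds and independent randomization, and show that it is PSPACE-complete.

## 1 Introduction

In 2007 the police at Los Angeles International Airport began to use a program that places their checkpoints at random [17]. The program assumes that an intruder can watch the airport long enough to learn the probabilities, but cannot learn where the checkpoints will stand on the day of the attack. There are thus two kinds of intelligence. One concerns a *lottery* and the other concerns its *draw*.

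Suppose that there are one hundred roads and one checkpoint. If the intruder learns the draw of the police, then he always gets through. If the police learn his draw, then they always catch him. Both statements are true of the same game. With intelligence about lotteries only, the two guarantees are 0.99 and 0.01. By the minimax theorem, they must add up to one.

Now suppose that there are two intruders, who succeed only if they take the same unguarded road, and who have no common coin. Knowing the lottery of the police, they still succeed with probability 0.99. Knowing both of their lotteries, the police stop them with probability 0.75. The guarantees no longer add up to one. If the intruders obtain a common coin, then they do again. Which guarantees constrain each other, and how? In this article we answer this question for any number of agents and any order in which lotteries and draws become known.

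For pure strategies, the laws of coalition power were found by Pauly [16]. Naumov and Yuan [15] added intelligence. They axiomatized, together with distributed knowledge, a modality $[C]_B\varphi$ saying that coalition $C$ knows how to achieve $\varphi$ once it learns the moves of coalition $B$. Security games are one of their motivating examples, but their logic has no mixed strategies, and their canonical game needs infinitely many actions. Catta, Galimullin, and Murano [4] axiomatized arbitrary quantification over pure actions. Completeness theorems for stochastic outcomes [14] and many-valued goals [10] also concern pure strategies.

Mixed strategies appear in Probabilistic ATL [5] and Probabilistic Strategy Logic [1], where the main subject has been model checking. Song et al. [21] studied satisfiability for a probabilistic alternating-time $\mu$-calculus. Brice et al. [2] observe that the proofs in [5, 21] assume shared randomness within a coalition, and they study model checking without that assumption. The failure of the minimax theorem for teams is examined in [20, 22]. Real-valued modalities for two-player games were used by de Alfaro and Majumdar [6], and a real-valued modal logic of Markov processes was axiomatized by Furber, Mardare, and Mio [7]. We know of no earlier complete system for coalitions whose members randomize independently.

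We write $[\pi]\varphi$ for the expected value of $\varphi$ that can be guaranteed when lotteries are chosen and drawn according to a *schedule* $\pi$. We give a combinatorial condition on families of schedules, called *compatibility*, and prove the following dichotomy.

- If a family is compatible, then in every finite game one distribution over action profiles meets the guarantees of all its schedules, whatever their goals are (Lemma 4).
- Otherwise, for every $\varepsilon>0$ there is a finite game in which each schedule guarantees its goal with probability at least $1-\varepsilon$, although no action profile meets all the goals (Lemma 5).

From this we derive the main result, a complete and decidable system over finite games whose only modal principles are duality and one Cooperation rule. We also obtain a counterpart of Pauly's representation theorem for mixed strategies, and a completeness theorem for a two-valued logic with thresholds. Unlike [15], we assume that the state of the game is known, and we have no knowledge modality.

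## 2 Outline

Section 3 defines schedules, games, and the language. Section 4 defines compatibility, lists the axioms, and derives the minimax theorem as an example. Sections 5 and 6 prove soundness and completeness, and each contains one half of the dichotomy. Section 7 treats threshold modalities. Section 8 concludes.

## 3 Syntax and Semantics

Fix a finite nonempty set $\mathcal A$ of agents and a set of propositional variables. By $\mathrm{Dist}(X)$ we denote the set of probability distributions, or *lotteries*, on a finite set $X$.

**Definition 1.** A *schedule* $\pi$ consists of

1. a partition of $\mathcal A$ into nonempty *blocks*, each marked $\exists$ or $\forall$,
2. a linear order $<$ on the *events* of the blocks. Each block $G$ has two events, its *choice* $c_G$ and its *draw* $d_G$, and $c_G<d_G$.

The *dual* schedule $\bar\pi$ is obtained by exchanging the marks $\exists$ and $\forall$.

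At $c_G$, block $G$ publicly chooses a lottery over its joint actions. At $d_G$, the lottery is publicly drawn. We write a schedule as a word, with $\exists G$ or $\forall G$ for $c_G$ and $!G$ for $d_G$. Draws that are not displayed come at the end, and empty blocks are omitted. In the following examples, $R$ is the set of all remaining agents.

| Schedule | Meaning |
|---|---|
| $\exists C\,{!C}\;\forall R$ | power of $C$ in pure strategies [16] |
| $\forall B\,{!B}\;\exists C\,{!C}\;\forall R$ | the same, with intelligence about the moves of $B$ [15] |
| $\exists C\;\forall R$ | power of $C$ with shared randomness |
| $\exists a\;\exists b\;\forall R$ | power of $a$ and $b$ with independent randomness |
| $\forall B\;\exists C\;\forall R$ | power of $C$ with intelligence about the lottery of $B$ |

Suppose that each agent $a$ has a finite nonempty set of actions $\Delta_a$. Let $\Delta_G=\prod_{a\in G}\Delta_a$. Elements of $\Delta_{\mathcal A}$ are *profiles*. A *position* records an initial segment of the events. It contains a lottery $\sigma_G\in\mathrm{Dist}(\Delta_G)$ for each choice in the segment and a joint action $\delta_G\in\Delta_G$ for each draw.

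**Definition 2.** For a function $f:\Delta_{\mathcal A}\to\mathbb R$, the value $v(h)$ of a position $h$ is defined as follows:

1. if all events have occurred, then $v(h)=f(\delta)$, where $\delta$ is the drawn profile,
2. if the next event is $c_G$, then $v(h)=\max_{\sigma_G}v(h,\sigma_G)$ for an $\exists$-block and $v(h)=\min_{\sigma_G}v(h,\sigma_G)$ for a $\forall$-block,
3. if the next event is $d_G$, then $v(h)=\sum_{\delta_G}\sigma_G(\delta_G)\,v(h,\delta_G)$.

By $\mathrm{val}_\pi(f)$ we denote the value of the empty position.

Positions range over compact sets. By backward induction, $v$ is continuous and all the extrema are attained.

We say that *Max* chooses for the $\exists$-blocks and *Min* for the $\forall$-blocks. A strategy selects a lottery as a function of the position. If some strategy of Max makes the expectation of $f$ at least $r$ against every strategy of Min, then $\mathrm{val}_\pi(f)\ge r$, because Min could always select a minimizer.

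**Lemma 1.**

1. $\mathrm{val}_\pi$ is monotone, and $\mathrm{val}_\pi(qf+r)=q\,\mathrm{val}_\pi(f)+r$ for $q\ge0$.
2. $\mathrm{val}_{\bar\pi}(-f)=-\mathrm{val}_\pi(f)$.
3. If $\Delta_a=\Delta'_a\times\Delta''_a$ for each agent $a$ and $f(\delta',\delta'')=f'(\delta')+f''(\delta'')$, then $\mathrm{val}_\pi(f)=\mathrm{val}_\pi(f')+\mathrm{val}_\pi(f'')$.

*Proof.* Each item follows by backward induction. For item 3, one shows that $v(h)=v'(h')+v''(h'')$, where $h'$ and $h''$ are obtained from $h$ by projecting the actions and taking marginals of the lotteries. At a draw, this follows from linearity of expectation. At a choice, it holds because any pair of lotteries is the pair of marginals of their product. ⊠

**Definition 3.** A *game* consists of

1. a finite set $W$ of states,
2. a finite nonempty set of actions $\Delta^w_a$ for each state $w$ and each agent $a$,
3. a mechanism $M$ that assigns a lottery $M(w,\delta)\in\mathrm{Dist}(W)$ to each state $w$ and each profile $\delta\in\Delta^w_{\mathcal A}$,
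4. a number $\|p\|_w\in[0,1]$ for each state $w$ and each variable $p$.

The *terms* of the language are given by the following grammar, in which $q$ is a rational number and $\pi$ is a schedule:
$$\varphi:=p\mid 1\mid \varphi+\varphi\mid q\varphi\mid\varphi\wedge\varphi\mid[\pi]\varphi .$$

**Definition 4.** The value $\|\varphi\|_w$ is computed at each state by reading $1$, $+$, and $q\varphi$ arithmetically and $\wedge$ as minimum. For the modality,
$$\|[\pi]\varphi\|_w=\mathrm{val}_\pi(f),\qquad\text{where } f(\delta)=\sum_{u\in W}M(w,\delta)(u)\,\|\varphi\|_u .$$
An inequality $\varphi\le\psi$ is *valid* if $\|\varphi\|_w\le\|\psi\|_w$ at each state of each game.

On the values 0 and 1, the terms $1-\varphi$ and $\varphi\wedge\psi$ are negation and conjunction. Thus, in deterministic games with two-valued variables, the first two schedules in the table give the usual Boolean modalities for a known state. The *depth* of a term is the nesting depth of its modalities.

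## 4 Axioms

We first describe when several guarantees can be combined. Imagine that the agents of a set $D$ coordinate their actions through a secret. If $D$ meets two blocks whose lotteries are pending at the same time, then the schedule treats these lotteries as independent. The secret must then already be reflected in the first of the lotteries. Otherwise, it can stay hidden until a draw.

**Definition 5.** Let $D$ be a nonempty set of agents. Among the blocks of $\pi$ that meet $D$, let $G$ be the one chosen first. We call it the *leading block* of $D$. The *exposure* $\tau_\pi(D)$ is $c_G$ if another block that meets $D$ is chosen before $d_G$. Otherwise it is $d_G$.

**Lemma 2.**

1. If $D$ meets a block $U$, then $\tau_\pi(D)\le c_U$ or $\tau_\pi(D)=d_U$.
2. If $D\subseteq D'$, then $\tau_\pi(D')\le\tau_\pi(D)$.
3. If $e$ is an event of a block that meets $D$, and no other block that meets $D$ is chosen before $e$, then $e\le\tau_\pi(D)$.

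*Proof.* Let $G$ be the leading block of $D$ and let $U\ne G$ meet $D$. If $c_U<d_G$, then $\tau_\pi(D)=c_G$. If not, then $\tau_\pi(D)\le d_G<c_U$. In both cases $\tau_\pi(D)<c_U$, which proves item 1.

If $G$ also leads $D'$, then item 2 is immediate. If it does not, then the preceding argument gives $\tau_\pi(D')<c_G\le\tau_\pi(D)$.

In item 3, the block of $e$ is the leading block, and the statement follows from Definition 5. ⊠

A *family* is a finite list of schedules $\pi_1,\dots,\pi_m$, possibly with repetitions. We abbreviate $\tau_{\pi_i}$ to $\tau_i$. A family is *disjoint* if no agent belongs to $\exists$-blocks of two members of the list.

In a disjoint family, each $\exists$-block belongs to exactly one member. The events of the $\exists$-blocks are called *moves*. A nonempty set $D$ of agents is *closed* if, for each $i$, it contains every $\exists$-block $H$ of $\pi_i$ such that $\tau_i(D)<c_H$.

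**Definition 6.** Let $e$ be a move of a block $G$ of $\pi_i$. Let $D(e)$ be the union of $G$ and all $\exists$-blocks of $\pi_i$ chosen after $e$. The *reach* $R(e)$ is the least closed set that contains $D(e)$.

The reach is obtained from $D(e)$ by adding, one at a time, $\exists$-blocks whose absence violates closedness. By Lemma 2(2), each stage of this process is contained in every closed superset of $D(e)$. Hence the least closed set exists.

**Definition 7.** A family is *compatible* if it is disjoint and, for each move $e$ of a block $G$ of $\pi_i$, the set $R(e)$ meets no block of $\pi_i$ that is different from $G$ and chosen before $e$.

Informally, no secret may leak into its own past. Compatibility can be checked in polynomial time.

Our system derives inequalities between terms. Its axioms are:

1. Range: $0\le p$ and $p\le1$,
2. Duality: $0\le[\pi]\varphi+[\bar\pi](-\varphi)$.

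Its inference rules are:

3. Arithmetic: from finitely many inequalities, infer any inequality that follows from them when variables and terms of the form $[\pi]\varphi$ are treated as independent real unknowns,
4. Cooperation: for a nonempty compatible family $\pi_1,\dots,\pi_m$, rationals $\lambda_i\ge0$, and a rational $q$,
$$\frac{\lambda_1\varphi_1+\dots+\lambda_m\varphi_m\le q}{\lambda_1[\pi_1]\varphi_1+\dots+\lambda_m[\pi_m]\varphi_m\le q}.$$

We write $\vdash\varphi\le\psi$ for derivability. The Arithmetic rule plays the part of propositional reasoning, and its instances are recognized by linear real arithmetic.

The Cooperation rule extends the axioms of that name in [15, 16]. When every draw immediately follows its choice, compatibility of a disjoint family says that dependencies between $\exists$-blocks are acyclic. A condition of this kind is also used for one-goal Strategy Logic [12]. The next lemma shows that mixed strategies permit some cycles.

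A schedule is *plain* if its blocks are single agents and all its choices precede all its draws. For a disjoint family of plain schedules, put an arrow $a\to b$ if some member marks $b$ with $\exists$ and chooses $a$ before $b$.

**Lemma 3.** A disjoint family of plain schedules is compatible iff each agent that lies on a cycle of arrows is the last $\exists$-agent of its schedule.

*Proof.* A singleton is exposed at a draw, so it is closed. A larger set is exposed at the first choice of one of its members, so it is closed iff it is closed under the arrows.

Thus draws and last $\exists$-choices have singleton reaches, and they satisfy Definition 7. For any other $\exists$-agent $a$, the set $R(c_a)$ consists of $a$ and the agents reachable from $a$. It contains an agent chosen before $a$ iff $a$ lies on a cycle. ⊠

As an example of a derivation, suppose that $\mathcal A=\{a,b\}$. The schedules $\forall b\,\exists a$ and $\forall a\,\exists b$ are compatible by Lemma 3. From $\varphi-\varphi\le0$, the Cooperation rule gives
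$$[\forall b\,\exists a]\varphi+[\forall a\,\exists b](-\varphi)\le0 .$$
By Duality and Arithmetic, $\vdash[\forall b\,\exists a]\varphi\le[\exists a\,\forall b]\varphi$. This is the minimax theorem.

With more agents, the plain schedules in which one agent responds to all the others are again compatible. The resulting instance of the rule is a consequence of Nash's theorem [13].

## 5 Soundness

**Theorem 1 (soundness).** If $\vdash\varphi\le\psi$, then $\varphi\le\psi$ is valid.

The Range axioms and the Arithmetic rule are clearly sound, and Duality follows from Lemma 1(2). The Cooperation rule needs the following lemma, which is the first half of the dichotomy.

**Lemma 4.** Let $\pi_1,\dots,\pi_m$ be compatible. For any finite action sets and any functions $f_1,\dots,f_m:\Delta_{\mathcal A}\to\mathbb R$, there is $\mu\in\mathrm{Dist}(\Delta_{\mathcal A})$ such that $\mathbb E_\mu f_i\ge\mathrm{val}_{\pi_i}(f_i)$ for each $i$.

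*Proof.* We construct one random experiment that looks, to each schedule, like a play in which Max is almost optimal.

For each move $e$ and each $i$, define the event $t_i(e)$ of $\pi_i$ at which $e$ will be disclosed:
$$t_i(e)=\begin{cases}e,&\text{if $e$ is a move of $\pi_i$},\\ \tau_i(R(e)),&\text{otherwise.}\end{cases}$$
By compatibility and Lemma 2(3), in both cases
$$t_i(e)\le\tau_i(R(e)).\tag{1}$$
Define a relation $\prec$ on moves as follows. For an $\exists$-block $G$ of $\pi_j$, let $e\prec c_G$ if $t_j(e)<c_G$. Let $e\prec d_G$ if $e=c_G$ or $e\prec c_G$.

**Claim 1.** If $e\prec e'$, then $R(e')\subseteq R(e)$ and $t_i(e)\le t_i(e')$ for each $i$. The relation $\prec$ is a strict partial order.

*Proof of Claim.* Let $e\prec c_G$, where $G$ belongs to $\pi_j$. If $e$ is a move of $\pi_j$, then $D(c_G)\subseteq D(e)$. Otherwise $\tau_j(R(e))<c_G$, and $D(c_G)\subseteq R(e)$ because $R(e)$ is closed. In both cases $R(c_G)\subseteq R(e)$. Also $R(d_G)\subseteq R(c_G)$, because $D(d_G)\subseteq D(c_G)$. This proves the inclusion.

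If $e'$ is a move of $\pi_i$, then $t_i(e)<e'=t_i(e')$ by the definition of $\prec$. If it is not, then by (1), the inclusion, and Lemma 2(2),
$$t_i(e)\le\tau_i(R(e))\le\tau_i(R(e'))=t_i(e').$$

The strict inequality in the first case shows that $\prec$ is irreflexive. If $e\prec e'\prec c_G$, with $G$ in $\pi_j$, then $t_j(e)\le t_j(e')<c_G$, so $e\prec c_G$. Transitivity for a chain that ends in $d_G$ follows. ⊠

A set of moves is *lower* if it is downward closed under $\prec$. For an event $x$ and a $\forall$-block $U$ of $\pi_i$, let
$$L_x=\{e\mid t_i(e)\le x\},\qquad L^-_x=\{e\mid t_i(e)<x\},\qquad N_U=\{e\mid R(e)\cap U\ne\varnothing\}.$$
The index $i$ is suppressed in this notation. All these sets are lower by Claim 1.

**Claim 2.** $N_U\subseteq L_{d_U}$ and $N_U\cap L^-_{d_U}=N_U\cap L_{c_U}$.

*Proof of Claim.* It suffices to show that each $e\in N_U$ satisfies $t_i(e)\le c_U$ or $t_i(e)=d_U$. If $e$ is a move of $\pi_i$, then $e<c_U$ by compatibility. Otherwise, apply Lemma 2(1). ⊠

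Fix $\varepsilon>0$, and let $v_i$ be the value of positions for $\pi_i$ and $f_i$. By uniform continuity, each $\exists$-block $G$ has a finite set $S_G$ of lotteries that contains an $\varepsilon$-optimal choice for every position immediately before $c_G$.

We introduce a random variable $X_e$ for each move $e$. The variable $X_{c_G}$ ranges over $S_G$, and $X_{d_G}$ ranges over $\Delta_G$. We write $X_L$ for the tuple $(X_e)_{e\in L}$.

A *plan* $\beta$ specifies a lottery $\beta_{G,z}\in\mathrm{Dist}(S_G)$ for each $\exists$-block $G$ and each assignment $z$ of values to the moves $e\prec c_G$. Plans form a compact convex subset of a Euclidean space.

Given a plan, sample the variables in any order that extends $\prec$. Draw $X_{c_G}$ from $\beta_{G,z}$, where $z$ lists the values of its predecessors. Draw $X_{d_G}$ from the lottery $X_{c_G}$. Let $\delta$ be the profile in which each $\exists$-block $G$ plays $X_{d_G}$ and all remaining agents play fixed actions.

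The joint law is a product with one factor for each move, and this factor involves only the move and its predecessors. Hence, for lower sets $L$ and $N$:

> $(\ast)$ The conditional law of $X_N$ given $X_L$ is the product of the factors of the moves in $N\setminus L$. It depends on $X_L$ only through $X_{N\cap L}$, and it is polynomial in $\beta$.

We use this product as the definition of the conditional law even when the condition has probability zero.

We now associate with the experiment a play of each schedule $\pi_i$. Its draws are the restrictions of $\delta$ to the blocks. An $\exists$-block $G$ chooses the lottery $\sigma_G=X_{c_G}$. For a $\forall$-block $U$, the joint action $\delta_U$ is a function of $X_{N_U}$, because $d_H\in N_U$ for each $\exists$-block $H$ that meets $U$. Let $\sigma_U$ be the conditional law of $\delta_U$ given $X_{L_{c_U}}$.

By $(\ast)$ and the inclusion in Claim 2, the position immediately before an event $x$ is a function of $\beta$ and $X_{L^-_x}$, and it is continuous in $\beta$.

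**Claim 3.** For each block $B$ of $\pi_i$, the conditional law of $\delta_B$ given $X_{L^-_{d_B}}$ is $\sigma_B$.

*Proof of Claim.* For an $\exists$-block, the lower set $L^-_{d_B}$ contains all predecessors of $d_B$ but not $d_B$ itself. Thus the statement follows from $(\ast)$. For a $\forall$-block, it follows from $(\ast)$ and the equality in Claim 2. ⊠

It remains to select the plan. Let $G$ be an $\exists$-block of $\pi_i$. Since $L^-_{c_G}$ is exactly the set of predecessors of $c_G$, the position before $c_G$ has the form $h_G(\beta,z)$.

Let $\Phi(\beta)$ be the set of plans $\beta'$ such that each $\beta'_{G,z}$ is supported on the maximizers of
$$s\mapsto v_i(h_G(\beta,z),s),\qquad s\in S_G .$$
The sets $\Phi(\beta)$ are nonempty and convex. By continuity, $\Phi$ has a closed graph. By Kakutani's theorem [9], such a correspondence from a nonempty compact convex Euclidean set to itself has a fixed point $\beta\in\Phi(\beta)$. This step is the one used by Nash [13].

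Under this plan, follow the expectation of $v_i$ along the play of $\pi_i$. It starts at $\mathrm{val}_{\pi_i}(f_i)$ and ends at $\mathbb E f_i(\delta)$. It does not decrease at a $\forall$-choice. It decreases by at most $\varepsilon$ at an $\exists$-choice. By Claim 3, it does not change at a draw. Therefore, for every $i$,
$$\mathbb E f_i(\delta)\ge\mathrm{val}_{\pi_i}(f_i)-|\mathcal A|\,\varepsilon .$$
Let $\mu$ be a limit point of the laws of $\delta$ as $\varepsilon\to0$. ⊠

To finish the proof of Theorem 1, suppose that the premise of the Cooperation rule is valid. At a state $w$, let $f_i(\delta)$ be the expectation of $\|\varphi_i\|$ under $M(w,\delta)$. Then $\sum_i\lambda_if_i(\delta)\le q$ for each profile $\delta$. By Lemma 4,
$$\sum_i\lambda_i\|[\pi_i]\varphi_i\|_w\le\mathbb E_\mu\sum_i\lambda_if_i\le q .$$

## 6 Completeness

In the canonical game of [15], agents attach integers to their requests, and a coalition with intelligence outbids the agents that it observes. Two obstacles prevent us from using this idea. First, our action sets are finite, so an agent can always make the largest bid. Second, an observer may see only a lottery, and a lottery can be spread over many bids.

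We replace bids by *tokens* and *lists* of tokens. Agents who draw independently can agree with noticeable probability only on tokens that are likely under their lotteries. There are few such tokens, so an observer can list them all. The first agents are asked to pick a token that is missing from a list. An incompatible family lets us pass the token, through longer and longer lists, into that very list.

For two teams, the advantage that comes from the other side's inability to coordinate is the subject of [20]. The next lemma exploits it for every incompatible family. It is the second half of the dichotomy.

**Lemma 5.** If $\pi_1,\dots,\pi_m$ is not compatible and $0<\varepsilon<1$, then there are finite action sets and sets of profiles $E_1,\dots,E_m$ such that
$$E_1\cap\dots\cap E_m=\varnothing\qquad\text{and}\qquad\mathrm{val}_{\pi_i}(\mathbf 1_{E_i})\ge1-\varepsilon\ \text{ for each } i .$$
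If the family is not disjoint, then all these values can be made equal to 1.

*Proof.* Suppose that an agent belongs to $\exists$-blocks of $\pi_i$ and $\pi_j$, where $i\ne j$. Give this agent two actions. Let $E_i$ require one of them and $E_j$ the other, and let the remaining sets contain all profiles.

Now suppose that the family is disjoint, and that Definition 7 fails for a move $e$ of a block $G$ of $\pi_1$. Call a block of $\pi_1$ *early* if it differs from $G$ and is chosen before $e$.

Build $R(e)$ one block at a time, and stop as soon as an early block $U$ is met. This gives sets
$$D_0=D(e),\qquad D_j=D_{j-1}\cup H_j\quad(1\le j\le k),$$
and an agent $u\in H_k\cap U$. Here $1\le k\le|\mathcal A|$. Each $H_j$ is disjoint from $D_{j-1}$, and it is an $\exists$-block of some $\pi_i$ such that $\tau_i(D_{j-1})<c_{H_j}$.

No $H_j$ is an $\exists$-block of $\pi_1$. Indeed, $D_{j-1}$ meets no early block, so $e\le\tau_1(D_{j-1})$ by Lemma 2(3). All $\exists$-blocks of $\pi_1$ chosen after $e$ are already in $D_0$.

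Let $\eta=\varepsilon/|\mathcal A|$, $\ell_0=1$, and $\ell_j=\ell_{j-1}^2/\eta$. This sequence is increasing. Take a finite set of at least $\ell_k/\varepsilon$ tokens.

An action of an agent in $D_0$ is a set of at most one token. An action of an agent in $H_j$ is a set of at most $\ell_j$ tokens. Every other agent has a single action. For a profile $\delta$, let
$$I_j=\bigcap_{a\in D_j}\delta_a .$$
Let $E_1$ be the set of profiles such that $I_0\ne\varnothing$ and $I_k=\varnothing$. For $i\ne1$, let $E_i$ be the set of profiles such that $I_j=I_{j-1}$ whenever $H_j$ is an $\exists$-block of $\pi_i$. No profile lies in all these sets.

**Claim 4.** $\mathrm{val}_{\pi_i}(\mathbf 1_{E_i})\ge1-\varepsilon$ for $i\ne1$.

*Proof of Claim.* For each $\exists$-block $H_j$ of $\pi_i$, Max makes all its members play the same set $\Lambda$ with certainty. It suffices to ensure that $I_{j-1}\subseteq\Lambda$ fails with probability at most $\eta$. Let $B$ be the leading block of $D_{j-1}$ in $\pi_i$, and fix $b\in B\cap D_{j-1}$.

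**Case I:** $\tau_i(D_{j-1})=d_B$. Then $\delta_b$ is known before $c_{H_j}$. Max takes $\Lambda=\delta_b$, and the inclusion never fails.

**Case II:** $\tau_i(D_{j-1})=c_B$. Then $\sigma_B$ is known before $c_{H_j}$. Max takes
$$\Lambda=\{t\mid\sigma_B(t\in\delta_b)\ge\eta/\ell_{j-1}\}.$$
The probabilities $\sigma_B(t\in\delta_b)$ add up to at most $\ell_{j-1}$. Hence $|\Lambda|\le\ell_j$, and $\Lambda$ is a legal action.

By Definition 5, there are a block $B'$ with $c_B<c_{B'}<d_B$ and an agent $b'\in B'\cap D_{j-1}$. Condition on the position immediately after $c_{B'}$. At that moment, both lotteries are fixed and neither has been drawn. Thus $\Lambda$ is determined, and $\delta_B$ and $\delta_{B'}$ are independent with laws $\sigma_B$ and $\sigma_{B'}$.

If the inclusion fails, then some token of $\delta_{b'}\setminus\Lambda$ lies in $\delta_b$. The set $\delta_{b'}\setminus\Lambda$ has at most $\ell_{j-1}$ tokens, and each of them lies in $\delta_b$ with probability less than $\eta/\ell_{j-1}$. So the inclusion fails with probability at most $\eta$. ⊠

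**Claim 5.** $\mathrm{val}_{\pi_1}(\mathbf 1_{E_1})\ge1-\varepsilon$.

*Proof of Claim.* Max makes all agents of $D_0$ play the same singleton $\{t\}$. The resulting profile is in $E_1$ unless $t\in\delta_u$.

Consider the position immediately before $e$. Since $U$ is early, either $\delta_U$ has been drawn or its lottery has been fixed. So the conditional law of $\delta_u$ is determined by this position. As $|\delta_u|\le\ell_k$, the average over all tokens $t$ of the conditional probability of $t\in\delta_u$ is at most $\varepsilon$.

If $e=c_G$, then Max picks a token for which this probability is at most $\varepsilon$. Block $G$ and all later $\exists$-blocks play it.

If $e=d_G$, then at $c_G$ Max picks the lottery under which all members of $G$ play one common, uniformly distributed token. The $\exists$-blocks chosen after $d_G$ copy this token. Given the position before $e$, the token is uniform and independent of $\delta_u$. Hence it lies in $\delta_u$ with probability at most $\varepsilon$. ⊠

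This completes the proof of Lemma 5. ⊠

The next lemma combines these games into one mechanism. For a map $F:\Delta_{\mathcal A}\to\mathrm{Dist}(Y)$ and a function $g:Y\to\mathbb R$, let $Fg$ be the function $\delta\mapsto\mathbb E_{F(\delta)}\,g$. When schedules are indexed by a set $K$, we call a subset of $K$ compatible or disjoint if the corresponding family is.

**Lemma 6.** Let $K$ and $Y$ be finite sets, with $Y$ nonempty. For each $k\in K$, let $\pi_k$ be a schedule, $g_k:Y\to\mathbb R$ a function, and $r_k$ a real number. Suppose that each compatible $S\subseteq K$ has a lottery $\mu_S\in\mathrm{Dist}(Y)$ such that $\mathbb E_{\mu_S}g_k\ge r_k$ for all $k\in S$.

Then, for each $\varepsilon>0$, there are finite action sets and a map $F:\Delta_{\mathcal A}\to\mathrm{Dist}(Y)$ such that
$$\mathrm{val}_{\pi_k}(Fg_k)\ge r_k-\varepsilon\qquad\text{for all }k\in K .$$
Moreover, the term $-\varepsilon$ can be omitted for each $k$ that belongs to no minimal incompatible set that is disjoint.

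*Proof.* Apply Lemma 5, with a small error $\varepsilon'$, to each minimal incompatible set $S\subseteq K$. This gives action sets and sets of profiles $E^S_k$ for $k\in S$. Let an action of an agent be a tuple that contains one action for each such $S$.

For a profile $\delta=(\delta^S)_S$, let $T(\delta)$ be the set of all $k\in K$ such that $\delta^S\in E^S_k$ for each minimal incompatible $S$ that contains $k$. Since $\bigcap_{k\in S}E^S_k=\varnothing$, the set $T(\delta)$ includes no minimal incompatible set. Hence it is compatible.

Define $F(\delta)=\mu_{T(\delta)}$, and let $\gamma_k=|r_k|+\max|g_k|$. Then
$$Fg_k(\delta)\ge r_k-\gamma_k\sum_{S\ni k}\bigl(1-\mathbf 1_{E^S_k}(\delta^S)\bigr).$$
By items 1 and 3 of Lemma 1,
$$\mathrm{val}_{\pi_k}(Fg_k)\ge r_k-\gamma_k\sum_{S\ni k}\bigl(1-\mathrm{val}_{\pi_k}(\mathbf 1_{E^S_k})\bigr).$$
Each summand is at most $\varepsilon'$, and it is zero if $S$ is not disjoint. It remains to take $\varepsilon'$ small enough. ⊠

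For a finite list of terms $\Psi$, let $Z(\Psi)$ be the closure of the set of value vectors of $\Psi$ at all states of all games. The main induction treats one modal layer at a time, as is usual in coalgebraic logic [19].

**Lemma 7.** For each $d\ge0$,

1. for each list $\Psi$ of terms of depth at most $d$, the set $Z(\Psi)$ is a finite union of rational polytopes that can be computed from $\Psi$,
2. each valid inequality between terms of depth at most $d$ is derivable.

*Proof.* We use induction on $d$. The terms in question are built without further modalities from variables $p_1,\dots,p_l$ and terms
$$\alpha_k=[\pi_k]\psi_k\qquad(1\le k\le n),$$
where each $\psi_k$ has depth less than $d$.

It suffices to find, effectively, a rational polytope $Q\subseteq\mathbb R^n$ with two properties:

- $Z(p_1,\dots,p_l,\alpha_1,\dots,\alpha_n)=[0,1]^l\times Q$,
- $Q$ is defined by finitely many derivable inequalities in $\alpha_1,\dots,\alpha_n$.

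Indeed, our terms are continuous piecewise linear functions of the $p_i$ and the $\alpha_k$, with rational coefficients. So $Z(\Psi)$ is the image of $[0,1]^l\times Q$ under such a function, which gives item 1. A valid inequality holds throughout $[0,1]^l\times Q$ by continuity. It therefore follows by the Arithmetic rule from the Range axioms and the inequalities that define $Q$, which gives item 2.

If $n=0$, which includes the case $d=0$, then there is nothing more to prove. Let $n>0$ and $K=\{\pm1,\dots,\pm n\}$. For $1\le k\le n$, put
$$\pi_{-k}=\bar\pi_k,\qquad\psi_{-k}=-\psi_k,\qquad\alpha_{-k}=-\alpha_k,$$
and write $x_{-k}=-x_k$ for any vector $x\in\mathbb R^n$.

By the induction hypothesis, the convex hull $P$ of $Z(\psi_1,\dots,\psi_n)$ is a computable rational polytope. Let $Q$ be the set of all $x\in\mathbb R^n$ such that
$$\text{for each compatible }S\subseteq K\text{ there is }y\in P\text{ with }x_k\le y_k\text{ for all }k\in S.\tag{2}$$
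A family with one member is compatible by Lemma 2(3). So $Q$ is bounded.

**Claim 6.** $Q$ is defined by a computable finite set of derivable inequalities.

*Proof of Claim.* Fix a nonempty compatible $S$. The set
$$\{z\in\mathbb R^S\mid\text{there is }y\in P\text{ with }z_k\le y_k\text{ for all }k\in S\}$$
is a nonempty, downward closed, rational polyhedron. Fourier–Motzkin elimination describes it by finitely many rational inequalities $\sum_{k\in S}\lambda_kz_k\le q$. Downward closure forces $\lambda_k\ge0$.

For each of these, the inequality $\sum_{k\in S}\lambda_k\psi_k\le q$ is valid, because the value vector of $\psi_1,\dots,\psi_n$ at any state lies in $P$. By the induction hypothesis, it is derivable. The Cooperation rule then gives
$$\vdash\sum_{k\in S}\lambda_k[\pi_k]\psi_k\le q .$$
For positive $k$ we have $\alpha_k=[\pi_k]\psi_k$. For negative $k$, Duality gives $\vdash\alpha_k\le[\pi_k]\psi_k$. Hence $\vdash\sum_{k\in S}\lambda_k\alpha_k\le q$. ⊠

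By Claim 6 and Theorem 1, the set $Z(p_1,\dots,p_l,\alpha_1,\dots,\alpha_n)$ is contained in $[0,1]^l\times Q$.

Conversely, let $x\in Q$ and $\varepsilon>0$. Each vertex of $P$ belongs to $Z(\psi_1,\dots,\psi_n)$. For each vertex, pick a state of a game whose value vector is within $\varepsilon$ of that vertex in every coordinate. Form the disjoint union of these games. Let $Y$ be the set of the picked states, and let $g_k(u)=\|\psi_k\|_u$ for $u\in Y$ and $k\in K$.

For a compatible $S$, write the point $y$ from (2) as a convex combination of vertices. The same weights define $\mu_S\in\mathrm{Dist}(Y)$ such that $\mathbb E_{\mu_S}g_k\ge x_k-\varepsilon$ for $k\in S$. Apply Lemma 6 with $r_k=x_k-\varepsilon$.

Add a new state $w$ whose action sets and mechanism are those given by Lemma 6. Assign any desired values in $[0,1]$ to the variables at $w$. Values at the old states do not change, and
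$$\|[\pi_k]\psi_k\|_w\ge x_k-2\varepsilon\qquad\text{for all }k\in K .$$
By Lemma 1(2), the inequalities for $k$ and $-k$ together show that $\|\alpha_k\|_w$ is within $2\varepsilon$ of $x_k$. Since $\varepsilon$ was arbitrary, the reverse inclusion follows. ⊠

The two items of Lemma 7 give the main result.

**Theorem 2 (completeness and decidability).** An inequality is valid over finite games iff it is derivable. Validity is decidable. The supremum of any term over all states of all finite games is rational and can be computed from the term.

*Proof.* The first statement combines Theorem 1 and Lemma 7(2). The supremum of $\varphi$ is the maximum of $Z(\varphi)$, which is rational and computable by Lemma 7(1). Finally, $\varphi\le\psi$ is valid iff the supremum of $\varphi-\psi$ is at most zero. ⊠

Pauly characterized the systems of coalition powers that arise from games with pure strategies [16]; see [23] for a correction in the infinite case. Here is a counterpart for mixed strategies.

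**Theorem 3 (representation).** Let $Y$ be a finite nonempty set, and let $V_\pi:\mathbb R^Y\to\mathbb R$ be a function for each schedule $\pi$. The following are equivalent.

1. For each finite $\Gamma\subseteq\mathbb R^Y$ and each $\varepsilon>0$, there are finite action sets and a map $F:\Delta_{\mathcal A}\to\mathrm{Dist}(Y)$ such that $|\mathrm{val}_\pi(Fg)-V_\pi(g)|\le\varepsilon$ for all $\pi$ and all $g\in\Gamma$.
2. For all $\pi$ and $g$ we have $V_{\bar\pi}(-g)=-V_\pi(g)$. For all compatible families, all functions $g_i$, and all reals $\lambda_i\ge0$, we have
$$\sum_i\lambda_iV_{\pi_i}(g_i)\le\max_{y\in Y}\sum_i\lambda_ig_i(y).$$

*Proof.* Item 1 implies item 2 by Lemma 1(2) and Lemma 4.

For the converse, close $\Gamma$ under negation. Let $K$ be the finite set of pairs $k=(\pi,g)$ with $g\in\Gamma$, and put $r_k=V_\pi(g)$. For a nonempty compatible $S\subseteq K$, item 2 and the minimax theorem give
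$$\max_{\mu\in\mathrm{Dist}(Y)}\min_{k\in S}\,(\mathbb E_\mu g_k-r_k)=\min_{\lambda\in\mathrm{Dist}(S)}\max_{y\in Y}\sum_{k\in S}\lambda_k(g_k(y)-r_k)\ge0 .$$
Thus Lemma 6 applies and gives the required lower bounds. The bound for $(\bar\pi,-g)$ is the upper bound for $(\pi,g)$. ⊠

## 7 Threshold Modalities

We now turn to the two-valued language
$$\varphi:=p\mid\neg\varphi\mid\varphi\to\varphi\mid[C]^r\varphi ,$$
where $C\subseteq\mathcal A$ and $r\in[0,1]$ is rational. In this section, variables take only the values 0 and 1.

Let $w\Vdash[C]^r\varphi$ if the members of $C$ have independent lotteries under which, whatever the other agents do, the next state satisfies $\varphi$ with probability at least $r$. This is the next-time operator of Probabilistic ATL [5] with weak lower bounds, read with independent randomization as in [2].

Let $\pi_C$ be a plain schedule in which the members of $C$ are marked $\exists$ and are chosen first, and all other agents are marked $\forall$. Then $w\Vdash[C]^r\varphi$ iff the $\pi_C$-value of the probability of $\varphi$ is at least $r$.

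To a *positive literal* $[C]^r\varphi$ we assign the schedule $\pi_C$ and the *team* $C$. To a *negative literal* $\neg[C]^r\varphi$ we assign the schedule $\bar\pi_C$ and the team $\mathcal A\setminus C$. In both cases, $\varphi$ is the *argument* of the literal.

**Definition 8.** A list of literals is *admissible* if its teams are pairwise disjoint and, among the teams of its negative literals, either at most one is nonempty or none has more than one member.

**Lemma 8.** A list of literals is admissible iff its schedules are compatible.

*Proof.* We may assume that the teams are disjoint, and we use Lemma 3. Arrows into the team of a positive literal come only from earlier members of the same team. Thus its members lie on no cycle.

A member of the team of a negative literal receives arrows from the earlier members of that team and from all agents outside it. If at most one such team is nonempty, then there are no cycles. Otherwise, every member of every such team lies on a cycle of length two. In that case, the family is compatible iff each of these teams has at most one member. ⊠

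For a truth assignment $y$ to a list of formulae, let $\chi_y$ be the conjunction of the formulae made true by $y$ and the negations of the others.

The threshold system consists of propositional tautologies, Modus Ponens, and the following rule. Its weighted form comes from probability logic [8, 19].

**Nash rule.** Let the list of literals $[C_i]^{r_i}\varphi_i$ for $i\le m$ and $\neg[D_j]^{s_j}\psi_j$ for $j\le n$ be admissible. Let $\lambda_i$ and $\kappa_j$ be positive rationals. Let $\chi$ be the disjunction of the formulae $\chi_y$ over all assignments $y$ to the arguments such that
$$\sum_i\lambda_iy(\varphi_i)-\sum_j\kappa_jy(\psi_j)\le\sum_i\lambda_ir_i-\sum_j\kappa_js_j,\tag{3}$$
where the inequality is required to be strict if $n=0$. From $\chi$, infer
$$\bigwedge_i[C_i]^{r_i}\varphi_i\to\bigvee_j[D_j]^{s_j}\psi_j .$$

For example, let $\mathcal A=\{a,b,c\}$, and suppose it is provable that at least two of $\psi_a,\psi_b,\psi_c$ hold. The rule then gives
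$$[b,c]^{2/3}\psi_a\vee[a,c]^{2/3}\psi_b\vee[a,b]^{2/3}\psi_c .$$

**Theorem 4.** The threshold system is sound and complete for finite games. Satisfiability in its language is PSPACE-complete.

*Proof.* For an admissible list of literals, consider the following conditions on a lottery $\mu$ over truth assignments:
$$\mu(\varphi_i)\ge r_i\quad\text{for all }i,\qquad\mu(\psi_j)<s_j\quad\text{for all }j.\tag{4}$$

If the literals hold at a state, then by Lemmas 8, 4, and 1(2), conditions (4) have a solution supported on assignments that are realized at states of the game. If the premise of the Nash rule is valid, then all these assignments satisfy (3). Taking expectations in (3) contradicts (4). Thus the rule is sound.

**Claim 7.** Consider a finite list of modal literals and a nonempty set $Y$ of assignments to their arguments such that each $\chi_y$ with $y\in Y$ is satisfiable. Suppose that, for every admissible sublist, (4) has a solution in $\mathrm{Dist}(Y)$. Then the literals are jointly satisfiable, together with any prescribed values of the variables.

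*Proof of Claim.* Identify each $y\in Y$ with a state that satisfies $\chi_y$, taken in a disjoint union of games. For a literal $[C]^r\varphi$, put $g_k(y)=y(\varphi)$ and $r_k=r$. For a literal $\neg[D]^s\psi$, put $g_k(y)=-y(\psi)$ and $r_k=-s+2\varepsilon$.

There are finitely many sublists, and the second group of inequalities in (4) is strict. Hence, for a small $\varepsilon>0$, the hypothesis of Lemma 6 holds. Add a new state with the resulting mechanism and the prescribed values of the variables.

Each negative literal holds there, since the corresponding $\pi_D$-value is at most $s-\varepsilon$. By Definition 8 and Lemma 8, a disjoint incompatible list stays incompatible when a positive literal is removed. So the last sentence of Lemma 6 applies to the positive literals, and they hold as well. ⊠

For completeness, we show by induction on depth that every consistent formula is satisfiable. By propositional reasoning, it suffices to treat a consistent conjunction of modal literals, variables, and negated variables. The case without modal literals is immediate.

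Let $Y$ be the set of assignments $y$ to the arguments for which $\chi_y$ is consistent. Then $\vdash\bigvee_{y\in Y}\chi_y$. The set $Y$ is nonempty, and each of these formulae $\chi_y$ is satisfiable by the induction hypothesis.

Suppose that (4) has no solution in $\mathrm{Dist}(Y)$ for some admissible sublist. Motzkin's transposition theorem [18] then gives nonnegative rational weights such that (3) holds for all $y\in Y$, and holds strictly if all the $\kappa_j$ are zero. Discard the literals of weight zero. The remaining list is admissible, and the premise of the Nash rule for it is provable. The conclusion of the rule contradicts the consistency of our conjunction. Hence Claim 7 applies, and the conjunction is satisfiable.

The same arguments give a decision procedure. By the first part of the proof and Claim 7, a list of modal literals is satisfiable iff, for each admissible sublist, (4) has a solution supported on assignments $y$ with $\chi_y$ satisfiable. By Carathéodory's theorem, $m+n+1$ assignments suffice.

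An alternating machine therefore proceeds as follows. It guesses truth values for the variables and the outermost modal subformulae, and checks that they make the formula true. It universally selects an admissible sublist and guesses at most $m+n+1$ assignments. It checks (4) for them by linear programming, universally selects one of them, and continues with $\chi_y$.

Each round reduces the depth, and each $\chi_y$ is a conjunction of subformulae and their negations. So the machine runs in polynomial time, and the problem is in PSPACE.

Finally, $[\varnothing]^1\varphi$ says that $\varphi$ holds in every possible next state. This is the box modality of the logic KD, which has the finite model property and is PSPACE-hard [11]. ⊠

## 8 Conclusion

We have axiomatized the values that coalitions can guarantee in finite games with mixed strategies, for every order in which lotteries and draws become known. Compatible guarantees can be met together, and incompatible ones can be brought into almost total conflict. Every valid inequality of the language follows from this dichotomy and duality by arithmetic.

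The error $\varepsilon$ in Lemma 5 cannot always be removed. If agent $a$ can achieve a goal with probability one, then it can do so with a pure action, and intelligence about its draw does not help its opponent. Such boundary effects do not affect the validity of weak inequalities, and Theorem 4 avoids them. They do matter in a two-valued language that has both strict and weak thresholds, whose axiomatization we leave open.

Three further extensions are natural: temporal operators, the distributed knowledge modality of [15], and sources of randomness shared by overlapping groups of agents [3].

## References

[1] B. Aminof, M. Kwiatkowska, B. Maubert, A. Murano, S. Rubin. Probabilistic Strategy Logic. IJCAI 2019.

[2] L. Brice, T. A. Henzinger, A. Montaseri, A. Shafiee, K. S. Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.

[3] L. Brice, T. A. Henzinger, K. S. Thejaswini. Dicey games: shared sources of randomness in distributed systems. arXiv:2601.18303, 2026.

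[4] D. Catta, R. Galimullin, A. Murano. First-order coalition logic. IJCAI 2025.

[5] T. Chen, J. Lu. Probabilistic alternating-time temporal logic and model checking algorithm. FSKD 2007.

[6] L. de Alfaro, R. Majumdar. Quantitative solution of omega-regular games. Journal of Computer and System Sciences 68, 2004.

[7] R. Furber, R. Mardare, M. Mio. Probabilistic logics based on Riesz spaces. Logical Methods in Computer Science 16, 2020.

[8] A. Heifetz, P. Mongin. Probability logic for type spaces. Games and Economic Behavior 35, 2001.

[9] S. Kakutani. A generalization of Brouwer's fixed point theorem. Duke Mathematical Journal 8, 1941.

[10] T. Kroupa, B. Teheux. Modal extensions of Łukasiewicz logic for modeling coalitional power. arXiv:1411.6452.

[11] R. Ladner. The computational complexity of provability in systems of modal propositional logic. SIAM Journal on Computing 6, 1977.

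[12] F. Mogavero, A. Murano, G. Perelli, M. Y. Vardi. Reasoning about strategies: on the satisfiability problem. Logical Methods in Computer Science 13, 2017.

[13] J. Nash. Equilibrium points in n-person games. Proceedings of the National Academy of Sciences 36, 1950.

[14] P. Naumov, K. Ros. Strategic coalitions in stochastic games. arXiv:1910.04489, 2019.

[15] P. Naumov, Y. Yuan. Intelligence in strategic games. arXiv:1910.07298, 2019.

[16] M. Pauly. A modal logic for coalitional power in games. Journal of Logic and Computation 12, 2002.

[17] J. Pita et al. Deployed ARMOR protection: the application of a game theoretic model for security at the Los Angeles International Airport. AAMAS 2008.

[18] A. Schrijver. Theory of Linear and Integer Programming. Wiley, 1986.

[19] L. Schröder, D. Pattinson. PSPACE bounds for rank-1 modal logics. ACM Transactions on Computational Logic 10, 2009.

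[20] L. J. Schulman, U. V. Vazirani. The duality gap for two-team zero-sum games. Games and Economic Behavior 115, 2019.

[21] F. Song, Y. Zhang, T. Chen, Y. Tang, Z. Xu. Probabilistic alternating-time µ-calculus. AAAI 2019.

[22] B. von Stengel, D. Koller. Team-maxmin equilibria. Games and Economic Behavior 21, 1997.

[23] V. Goranko, W. Jamroga, P. Turrini. Strategic games and truly playable effectivity functions. Autonomous Agents and Multi-Agent Systems 26, 2013.
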